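\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumptionA}{Assumption A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bn}{\mathbf n}
\newcommand{\bg}{\mathbf g}
\newcommand{\tu}{\tilde u}
\newcommand{\te}{\tilde e}
\newcommand{\CE}{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A projection method for open boundaries and corners]
{Full-order convergence of a second-order projection method
for incompressible flow with open boundaries and corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pressure-correction methods lose accuracy when part of the boundary carries
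a do-nothing or traction condition. It is shown that this loss can be
removed by a change of the pressure variable, after which the artificial
boundary conditions of the projection step hold exactly. The resulting BDF2
scheme has the same steps as the rotational pressure-correction method, has
a viscous form independent of the time step $\tau$, and is unconditionally
energy stable for the Stokes equations. For these equations in an arbitrary
polygon with no-slip and open sides, and with suitable starting values, the
temporal error is proved to be $O(\tau^2)$ for the velocity in $H^1$ and the
pressure in $L^2$, uniformly in time. Only temporal regularity is assumed,
so the corner singularities of the solution are allowed. The same order is
obtained for the Navier--Stokes equations in polygonal channels. For smooth
flows in three-dimensional pipes it holds up to a factor $|\ln\tau|^{1/2}$.
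The estimates include conforming inf-sup stable finite elements. By
contrast, the $H^1$ order of the classical method is at most $5/4$ whenever
the pressure on the open boundary varies in time.
\end{abstract}

\maketitle

\section{Introduction}

Viscous flow through a channel, a pipe or a blood vessel is computed in a
truncated domain. The boundary of this domain consists of solid walls and of
open parts through which the fluid passes. The two parts usually meet at
corners or edges, where the solution is singular. Both the open boundary and
the corners are obstacles to the accurate decoupling of velocity and
pressure.

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain whose
boundary is divided into a wall $\Gamma_D$ and an open part $\Gamma_N$, both
nonempty. We consider
\begin{subequations}\label{pde}
\begin{align}
\partial_tu+\kappa(u\cdot\nabla)u-\nu\Delta u+\nabla p&=f
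 &&\text{in }\Omega\times(0,T],\\
\dv u&=0&&\text{in }\Omega\times(0,T],\\
u&=0&&\text{on }\Gamma_D\times(0,T],\label{bcD}\\
\nu(\nabla u+\vartheta\nabla u^\top)\bn-p\bn&=0
 &&\text{on }\Gamma_N\times(0,T],\label{bcN}
\end{align}
\end{subequations}
with $u(0)=u_0$. Here $\nu>0$, $f$ is smooth on
$\overline\Omega\times[0,T]$, and $\bn$ is the outward unit normal. The
values $\kappa=0,1$ give the Stokes and Navier--Stokes equations. The values
$\vartheta=0,1$ give the do-nothing and traction conditions.

The projection methods of Chorin \cite{Chorin} and Temam \cite{Temam}
replace the coupled problem at each time level by an elliptic problem for
the velocity and a scalar Poisson problem. The boundary conditions of the
latter are not satisfied by the exact pressure, and this creates numerical
boundary layers \cite{EL95}. For no-slip boundaries, second-order
convergence of the velocity in $L^2$ was proved for incremental schemes by
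Shen \cite{Shen} and Guermond \cite{G99}. For the rotational scheme of
\cite{TMV}, Guermond \& Shen \cite{GS} obtained order $3/2$ for the velocity
gradient and the pressure. Huang \& Shen \cite{HS} proved second-order
estimates for a semidiscrete consistent splitting scheme in smooth domains
with no-slip boundaries.

The known rates are lower for open boundaries. Guermond, Minev \& Shen
\cite{GMS05} proved, for the rotational BDF2 scheme and smooth solutions of
the Stokes equations, order $(5+\sigma)/4$ for the velocity in
$\ell^2(L^2)$ and order $(3+\sigma)/4$ for its gradient and for the
pressure. Here $\sigma\le1$ is the regularity index of the stationary
problem, so these orders are at most $3/2$ and $1$; see also the survey
\cite{GMS06}. Improved boundary treatments were proposed by Liu \cite{Liu},
Poux, Glockner \& Aza\"iez \cite{PGA}, B\"ansch \cite{Baensch} and Dong \&
Shen \cite{DS}, with second-order accuracy supported by computations. An
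optimal first-order scheme was analyzed in \cite{BGL}. Lee \& Salgado
\cite{LS} proved stability of a second-order version of it, and conditional
stability of B\"ansch's scheme. Recently, Wu \& Zhu \cite{WZ} obtained an
energy estimate for a stabilized first-order rotational scheme.

Second-order pressure estimates are available for methods that enforce
incompressibility by a large grad-div term. This is the case for the vector
penalty-projection method with open boundaries \cite{CA}. It is also the
case for the artificial compressibility method of Mao, Xi \& Zhang
\cite{MXZ}, with no-slip boundaries and prepared starting values, where the
grad-div coefficient is of size $1/\tau$. In these methods the Poisson
problem is replaced by a nearly incompressible vector problem.

To our knowledge, it has remained open whether a pressure-correction method
can be unconditionally stable and of second order in both velocity and
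pressure when an open boundary meets a wall. We answer this question
affirmatively by applying the projection method to a different unknown,
\begin{equation}\label{defq}
q=p-m(u)-b .
\end{equation}
The function $b$ is given explicitly by $f$, and $m:H^1\to L^2$ is a fixed
bounded linear operator. Near a smooth part of the boundary, $m(u)$ is a
multiple of $\bn\cdot(\nabla u)\bn$. This gives $q=0$ on $\Gamma_N$ and
$\partial_\bn q=0$ on $\Gamma_D$, which are the boundary conditions of the
projection step. Near a corner of a polygon, a further term in $m$ recovers
the singular part of the pressure from $\nabla u$. As a result
$q\in H^2(\Omega)$, even when $p$ is unbounded (Theorem \ref{thm-q}).

Our main result, Theorem \ref{thm-main}, bounds the temporal error of the
resulting scheme by $C\tau^2$ in $\ell^\infty(H^1)\times\ell^\infty(L^2)$.
For the Stokes equations it holds in every polygon without any assumption of
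spatial smoothness. In three-dimensional domains with edges we assume a
smooth solution, as in \cite{GMS05}, and lose a factor $|\ln\tau|^{1/2}$;
edge singularities are not treated. The modified viscous form is symmetric
and equivalent to the $H^1$ inner product uniformly in $\tau$. It couples
the velocity components, as the traction form does.

Changing variables to simplify boundary conditions is also the idea of the
gauge method \cite{EL03}, where the velocity is changed. The normal viscous
stress serves as boundary data for the pressure in \cite{Liu,DS}; here it is
part of the implicit viscous form. Our energy inequality is that of
\cite{GS,GMS05}. Comparison with a Stokes--Ritz projection, followed by an
energy estimate for time increments, is a technique of \cite{G99,RWX}. A
comparison velocity with corrected divergence and matching starting values
are used for artificial compressibility in \cite{MXZ}.

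Section \ref{sec-pre} fixes the setting and recalls the corner expansion of
Stokes flows. The modified pressure is constructed in Section \ref{sec-q},
and the scheme is analyzed in Section \ref{sec-scheme}. Appendix \ref{app}
contains the lower bound for the classical method.

\section{Preliminary}\label{sec-pre}

\subsection{Function spaces and finite element spaces}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\Omega)$, and $\|\cdot\|_1$ for the $H^1$ norm. Let
\[
V=\{v\in H^1(\Omega)^d:v|_{\Gamma_D}=0\},\qquad
Q=\{\zeta\in H^1(\Omega):\zeta|_{\Gamma_N}=0\},
\]
so that $(\dv v,\zeta)=-(v,\nabla\zeta)$ on $V\times Q$. The form
$a_0(w,v)=\nu(\nabla w+\vartheta\nabla w^\top,\nabla v)$ is coercive on $V$
by the Poincar\'e and Korn inequalities. We put $B(v)=(v\cdot\nabla)v$ and
abbreviate $W^{k,\infty}(0,T;X)$ to $W^{k,\infty}(X)$.

Throughout, $(u,p)$ is a weak solution of \eqref{pde} with
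\begin{equation}\label{reg}
u\in W^{5,\infty}(L^2)\cap W^{4,\infty}(V),\qquad
\text{and, if $\kappa=1$,}\quad u\in W^{4,\infty}(W^{1,s})
\text{ for some }s>d .
\end{equation}
Since $\dv V=L^2(\Omega)$, it follows that $p\in W^{4,\infty}(L^2)$. For
$\kappa=0$, condition \eqref{reg} concerns only compatibility at $t=0$. It
holds for every solution on $[t_0,T]$ with $t_0>0$. It holds on $[0,T]$ if
$u_0=0$ and $f$ vanishes to infinite order at $t=0$.

Let $V_h\subset V$ and $Q_h\subset Q$ be nontrivial closed subspaces. Let
$\overline Q_h$ be the closure of $Q_h$ in $L^2$, and $\Pi_h$ the $L^2$
projection onto $\overline Q_h$. We assume that, uniformly in $h$,
\begin{equation}\label{infsup}
\|\zeta\|\le C\sup_{0\ne v\in V_h}\frac{(\zeta,\dv v)}{\|v\|_1}
\qquad\forall\zeta\in\overline Q_h .
\end{equation}
Examples are the stable Taylor--Hood pairs \cite{BBF}, with the pressure set
to zero on $\Gamma_N$. The choice $V_h=V$, $Q_h=Q$, $\overline Q_h=L^2$ is
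also allowed and gives the time-semidiscrete method. We set
$H_h=\{w\in L^2(\Omega)^d:(w,\nabla\zeta)=0\ \forall\zeta\in Q_h\}$.

The time step is $\tau=T/N\le1$ with $N\ge3$, and $t_n=n\tau$. We use
\[
\|v\|_\tau=\|v\|+\tau^{1/2}\|v\|_1,\qquad
\Lambda=\sup_{0\ne v\in V_h}\|v\|_1/\|v\|_\tau .
\]
Then $1/2\le\Lambda\le\tau^{-1/2}$, and $\Lambda\le C/h$ on quasi-uniform
meshes. Constants may depend on $\Omega$, $\nu$, $T$, $f$ and the exact
solution, but not on $\tau$ or $h$.

\subsection{Piecewise smooth domains}\label{sec-geo}
We assume that $\partial\Omega$ is the union of the closures of finitely
many disjoint faces $F_i$. Each face is a relatively open part of a smooth
hypersurface that extends beyond $\overline F_i$, and lies in $\Gamma_D$ or
in $\Gamma_N$. The set $\Sigma=\bigcup_i\partial F_i$ consists of finitely
many points if $d=2$, or compact smooth arcs if $d=3$. Put
$\rho=\dist(\cdot,\Sigma)$, with the convention
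$\dist(\cdot,\emptyset)=1$. Then $|\{\rho<t\}|\le Ct^2$.

We further assume that there are nonnegative functions
$\theta_i\in C^\infty(\overline\Omega\setminus\Sigma)$ with
$\sum_i\theta_i\le1$, with $\theta_i=1$ in a neighborhood of $F_i$, and with
\begin{equation}\label{cutoff}
|\nabla^l\theta_i|\le C\rho^{-l}\quad(l\le2),\qquad
\dist(\cdot,\partial F_i)\le C\rho\quad\text{on }\operatorname{supp}\theta_i .
\end{equation}
On $\operatorname{supp}\theta_i$, the outward signed distance to the
hypersurface is assumed to agree with a function
$d_i\in C^\infty(\overline\Omega)$, and we write $\bn_i=\nabla d_i$. In
curvilinear polygons and polyhedra, $\theta_i$ is obtained by cutting off
the ratio of the regularized distances to $F_i$ and to
$\partial\Omega\setminus F_i$.

In a polygon the faces are the sides. The vertices $x_j$ are the corners
together with the points where the boundary condition changes. We fix $R>0$
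such that the sets $\Omega\cap\{|x-x_j|<4R\}$ are disjoint sectors. We
choose the $\theta_i$ so that, in each of these sectors, those of the two
adjacent sides depend only on the polar angle and all others vanish.

\subsection{Corner singularities}
Take a vertex of a polygon as the origin of polar coordinates $(r,\omega)$,
and let $K$ be the corresponding infinite sector. For $\bg\in\R^2$ consider
\begin{equation}\label{model}
-\nu\Delta v+\nabla\pi=\bg,\qquad\dv v=0\qquad\text{in }K,
\end{equation}
with the conditions \eqref{bcD} or \eqref{bcN} of the two sides. A number
$\lambda\in\mathbb C$ is an \emph{exponent} of the vertex if \eqref{model}
with $\bg=0$ has a nonzero solution of the form
$(r^\lambda\hat v(\omega),r^{\lambda-1}\hat\pi(\omega))$. Let $Y_\bg$ be the
set of real solutions of \eqref{model} that lie in $H^1\times L^2$ near the
origin and are finite sums of terms
\[
(\ln r)^k\big(r^\lambda\hat v(\omega),\,r^{\lambda-1}\hat\pi(\omega)\big),
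\qquad\operatorname{Re}\lambda\le2,\quad k\in\{0,1,2,\dots\},
\]
with smooth $\hat v,\hat\pi$. Since the energy is finite, every term either
has $\operatorname{Re}\lambda>0$ or is a constant velocity. Let
$\mathcal K^l_\beta$ be the space with norm
$\sum_{|\gamma|\le l}\|r^{|\gamma|-\beta}\partial^\gamma v\|_{L^2(K\cap\{r<3R\})}$.

We use Kondrat'ev's theorem \cite{Kon} in the following form. See \cite{NP}
for general elliptic systems, and \cite{OS,BK} for the Stokes system with
mixed conditions.

\begin{lemma}\label{lem-kon}
Each vertical strip of finite width contains finitely many exponents. Every
$Y_\bg$ is nonempty, and $\bigcup_\bg Y_\bg$ is a finite-dimensional vector
space. Suppose that either
\begin{itemize}
\item $l=0$, $\bg=0$, $0<\beta<1$, and no exponent has real part $\beta$; or
\item $l=1$, $2<\beta<3$, and no exponent has real part in $(2,\beta]$.
\end{itemize}
Let $(w,\varpi)\in V\times L^2$ solve the stationary Stokes problem with
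conditions \eqref{bcD}--\eqref{bcN} and force $G\in H^l(\Omega)^2$, where
$G-\bg\in\mathcal K^l_{\beta-1}$. Then $(w,\varpi)\in H^{l+2}\times H^{l+1}$
away from the vertices, and for $r<3R$,
\[
(w,\varpi)=(v,\pi)+(w_R,\varpi_R),\qquad(v,\pi)\in Y_\bg,\qquad
(w_R,\varpi_R)\in\mathcal K^{l+2}_{\beta+1}\times\mathcal K^{l+1}_\beta .
\]
The pair $(v,\pi)$ contains only terms with $\operatorname{Re}\lambda<\beta$.
All these parts are bounded by
$C(\|G\|_{H^l}+|\bg|+\|G-\bg\|_{\mathcal K^l_{\beta-1}})$.
\end{lemma}

\section{The modified pressure}\label{sec-q}

\begin{assumptionA}
One of the following holds.
\begin{itemize}
\item[(a)] $\Omega$ is a polygon. If $\kappa=1$, then in addition every
vertex lies on $\overline\Gamma_D$ and has no exponent with
$0<\operatorname{Re}\lambda\le1/2$.
\item[(b)] $\Omega$ is as in Section \ref{sec-geo},
$u\in W^{3,\infty}(C^3(\overline\Omega))$,
$p\in W^{3,\infty}(C^2(\overline\Omega))$, and $p=0$ on
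$\Sigma\cap\overline\Gamma_N$.
\end{itemize}
\end{assumptionA}

The condition on the exponents in (a) holds at every corner between two
walls \cite[Chapter 5]{KMR}. It also holds where a do-nothing side meets a
wall at a right angle \cite{BK}. Thus Navier--Stokes flow in channels with
steps and polygonal obstacles is included. The condition on $p$ in (b) is
automatic in a pipe with perpendicular outlets; see Remark
\ref{rem-junction}. We set $\ell_\tau=(\ln(1+1/\tau))^{1/2}$ in case (b)
with $\Sigma\ne\emptyset$, and $\ell_\tau=1$ otherwise.

This section is devoted to the following result.

\begin{theorem}\label{thm-q}
Under Assumption A there are a bounded linear operator $m:V\to L^2(\Omega)$
and a function $b\in W^{3,\infty}(L^2)$ such that $q=p-m(u)-b$ belongs to
$W^{3,\infty}(Q)$ and
\begin{equation}\label{keyq}
|(\nabla\partial_t^kq,\nabla\zeta)|\le C\ell_\tau\|\zeta\|_\tau
\qquad\forall\zeta\in Q,\quad0\le k\le3 .
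\end{equation}
In case {\rm(a)}, moreover, $q\in W^{3,\infty}(H^2)$. The operator $m$
depends only on the geometry, $\nu$ and $\vartheta$. The function $b$
depends only on these and, linearly, on $f$. They are given by \eqref{mb-a}
in case {\rm(a)} and by \eqref{mb-b} in case {\rm(b)}.
\end{theorem}

\subsection{Boundary values of the normal viscous stress}
Let $\mu_i=\nu$ on the faces in $\Gamma_D$ and $\mu_i=(1+\vartheta)\nu$ on
those in $\Gamma_N$. For a vector field $F$ define
\[
M=\sum_i\mu_i\theta_i\,\bn_i\otimes\bn_i,\qquad
b_0(F)=\sum_{F_i\subset\Gamma_D}\theta_i\,d_i\,F\cdot\bn_i .
\]
Then $b_0(F)=0$ on $\Gamma_N$ and $\partial_\bn b_0(F)=F\cdot\bn$ on
$\Gamma_D$.

\begin{lemma}\label{lem-bc}
Near a point of a face, let $(v,\pi)\in H^3\times H^2$ satisfy
$-\nu\Delta v+\nabla\pi=G$, $\dv v=0$, and the boundary condition of that
face. Then, near this point,
\[
\pi-M:\nabla v=0\ \text{ on }\Gamma_N,\qquad
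\partial_\bn(\pi-M:\nabla v)=G\cdot\bn\ \text{ on }\Gamma_D .
\]
\end{lemma}

\begin{proof}
The first identity is the normal component of \eqref{bcN}.

Near a wall write $\bn=\bn_i$ and $w=v\cdot\bn$. Since
$(\bn\cdot\nabla)\bn=0$, we have $M:\nabla v=\nu\partial_\bn w$ in a
neighborhood of the wall. On the wall $\nabla v=\partial_\bn v\otimes\bn$.
Hence $w=0$, $\partial_\bn w=\dv v=0$ and $\nabla v:\nabla\bn=0$ there.
Computing $\Delta w$ on the wall in two ways gives
\[
\Delta w=\bn\cdot\Delta v+2\nabla v:\nabla\bn+v\cdot\Delta\bn=\bn\cdot\Delta v,
\qquad
\Delta w=\partial_\bn^2w+(\dv\bn)\partial_\bn w+\Delta_\Gamma w=\partial_\bn^2w .
\]
Therefore
$\partial_\bn(\pi-\nu\partial_\bn w)=\bn\cdot(\nabla\pi-\nu\Delta v)=G\cdot\bn$.
\end{proof}

For the solution of \eqref{pde}, the force is
$G=f-\partial_tu-\kappa B(u)$, and $G=f$ on $\Gamma_D$.

\subsection{Smooth solutions}
In case (b) we take
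\begin{equation}\label{mb-b}
m(v)=M:\nabla v,\qquad b=b_0(f).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-q} in case {\rm(b)}]
By Lemma \ref{lem-bc}, $q=0$ on $\Gamma_N$ and $\partial_\bn q=0$ on
$\Gamma_D$. Write $q=p-\sum_i\theta_iy_i$, where
$y_i=\mu_i\bn_i\cdot(\nabla u)\bn_i$, with $d_if\cdot\bn_i$ added if $F_i$
is a wall. Each $y_i$ belongs to $C^2(\overline\Omega)$. On a wall $F_i$ we
have $y_i=0$, and on an open face $F_i$ we have $y_i=p$. In both cases
$y_i=0$ on $\partial F_i$. By \eqref{cutoff}, $|y_i|\le C\rho$ on
$\operatorname{supp}\theta_i$, and thus
\[
|q|+|\nabla q|\le C,\qquad|\nabla^2q|\le C/\rho .
\]
In particular $q\in Q\cap W^{1,\infty}\cap W^{2,3/2}$, and Green's formula
gives $(\nabla q,\nabla\zeta)=-(\Delta q,\zeta)$ for $\zeta\in Q$. If
$\Sigma=\emptyset$, this proves \eqref{keyq} for $k=0$. Otherwise we split
the integral at $\rho=\tau^{3/2}$ and use $|\{\rho<t\}|\le Ct^2$:
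\[
|(\Delta q,\zeta)|\le C\|\rho^{-1}\|_{L^2(\rho>\tau^{3/2})}\|\zeta\|
+C\|\rho^{-1}\|_{L^{3/2}(\rho<\tau^{3/2})}\|\zeta\|_{L^3}
\le C\ell_\tau\|\zeta\|+C\tau^{1/2}\|\zeta\|_1 .
\]
The same argument applies to $\partial_t^kq$.
\end{proof}

\begin{remark}\label{rem-junction}
Suppose that a wall with normal $\bn_1$ meets an open face with normal
$\bn_2$, and put $c=\bn_1\cdot\bn_2$. At a common point a smooth solution
has $\nabla u=\mathbf a\otimes\bn_1$ with $\mathbf a\cdot\bn_1=0$. Multiplying
\eqref{bcN} by $\bn_1$ and by $\bn_2$ gives
$cp=\nu\vartheta\,\mathbf a\cdot\bn_2$ and
$p=\nu(1+\vartheta)c\,\mathbf a\cdot\bn_2$. Thus $p=0$ at this point for
every angle if $\vartheta=0$, and whenever $c^2\ne1/2$ if $\vartheta=1$.
\end{remark}

\subsection{The corner correction}
Let $\Omega$ be a polygon and place the vertex $x_j$ at the origin. Extend
$M$ to the sector $K$ as a homogeneous function of degree zero. The
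coefficient of a corner singularity is not a bounded functional on $H^1$. We
therefore read it off separately on each dyadic annulus and use the result
only on that annulus.

Put $Y=Y_0$ if at least one side of $K$ is a wall, and
$Y=\bigcup_\bg Y_\bg$ if both sides are open. Let
\[
Z(v,\pi)=\pi-M:\nabla v,\qquad\mathcal Z=Z(Y).
\]
By Lemma \ref{lem-bc}, functions in $\mathcal Z$ vanish on open sides and
have zero normal derivative on walls. Let $\mathcal Z_0$ be the space of
constants if both sides are walls, and $\mathcal Z_0=\{0\}$ otherwise.

For $k\ge0$ let $D_k=K\cap\{2^{-k-1}R<r<2^{1-k}R\}$. Choose
$\chi\in C_c^\infty(R/2,2R)$ such that the functions $\chi_k=\chi(2^kr)$
satisfy $\sum_{k\ge0}\chi_k=1$ for $0<r\le R$.

We claim that $Z(v,\pi)\in\mathcal Z_0$ whenever $(v,\pi)\in Y$ and
$\nabla v=0$ on $D_0$. Indeed, $\nabla v=0$ in $K$ by analyticity in $r$, so
$Z(v,\pi)=\pi$ and $\nabla\pi=\bg$. If there is a wall, then $\pi$ is
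constant, and it is zero if the other side is open. If both sides are open,
then $\pi$ is affine and vanishes on two different lines, so $\pi=0$.

Consequently there is a bounded linear map
$\mathcal T:L^2(D_0)^{2\times2}\to\mathcal Z$ with
\begin{equation}\label{defT}
\mathcal T(\nabla v)-Z(v,\pi)\in\mathcal Z_0\qquad\forall(v,\pi)\in Y .
\end{equation}
To obtain it, choose $(v_i,\pi_i)\in Y$ whose gradients $\nabla v_i$ form an
orthonormal basis of $\{\nabla v|_{D_0}:(v,\pi)\in Y\}$, and put
$\mathcal TX=\sum_i(X,\nabla v_i)_{L^2(D_0)}Z(v_i,\pi_i)$. Define
\begin{equation}\label{defmj}
(\mathcal T_kv)(x)=\big[\mathcal T\big((\nabla v)(2^{-k}\,\cdot\,)\big)\big](2^kx)+c_k,
\qquad m_j(v)=\sum_{k\ge0}\chi_k\,\mathcal T_kv .
\end{equation}
Here $c_k=0$ if $\mathcal Z_0=\{0\}$. Otherwise $c_0=0$, and the constants
$c_k=c_k(v)$ are determined successively by requiring that
$\mathcal T_kv-\mathcal T_{k-1}v$ have mean zero on $D_k$.

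\begin{lemma}\label{lem-corner}
Let $v\in H^1(K\cap\{r<2R\})^2$.
\begin{itemize}
\item[(i)] $\|m_j(v)\|\le C\|\nabla v\|_{L^2(K\cap\{r<2R\})}$.
\item[(ii)] $m_j(v)$ is smooth away from $x_j$, vanishes on $\Gamma_N$, and
has zero normal derivative on $\Gamma_D$.
\item[(iii)] If $(v,\pi)\in Y$, then $Z(v,\pi)-m_j(v)$ is constant for $r<R$.
\item[(iv)] If $v\in\mathcal K^1_{3+\epsilon}$ with $\epsilon>0$, then
$\|m_j(v)\|_{H^2}\le C\|v\|_{\mathcal K^1_{3+\epsilon}}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $N_k=2^k\|\nabla v\|_{L^2(D_k)}$. Since $\mathcal Z$ is
finite-dimensional, scaling gives
\begin{equation}\label{scale}
\|\nabla^l(\mathcal T_kv-c_k)\|_{L^\infty(D_k\cup D_{k+1})}\le C2^{kl}N_k
\quad(l\le2),\qquad|c_k-c_{k-1}|\le C(N_k+N_{k-1}).
\end{equation}
Hence $\|\mathcal T_kv\|_{L^2(D_k)}\le
C\sum_{i\le k}2^{i-k}\|\nabla v\|_{L^2(D_i)}$. Young's inequality for
convolutions and the finite overlap of the $D_k$ prove (i).

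The functions $\mathcal T_kv$ satisfy the boundary conditions in (ii). These
conditions are preserved by the factors $\chi_k$, because a radial function
has zero normal derivative on the sides of $K$.

The space $Y$ is invariant under
$(v,\pi)\mapsto(2^kv(2^{-k}\cdot),\pi(2^{-k}\cdot))$, and $M$ is homogeneous
of degree zero. For $(v,\pi)\in Y$, \eqref{defT} therefore gives
$\mathcal T_kv-Z(v,\pi)\in\mathcal Z_0$ for every $k$. By the choice of
$c_k$, this constant does not depend on $k$. This proves (iii).

For (iv), let $\|v\|_{\mathcal K^1_{3+\epsilon}}=1$. Then
$N_k\le C2^{-k(1+\epsilon)}$. By \eqref{scale}, $c_k$ converges to a limit
$c_\infty$, with $|c_\infty|\le C$ and
$|c_k-c_\infty|\le C2^{-k(1+\epsilon)}$. For $r<R$ we have
$m_j(v)-c_\infty=\sum_k\chi_k(\mathcal T_kv-c_\infty)$, and so
\[
|\nabla^l(m_j(v)-c_\infty)|\le Cr^{1+\epsilon-l}\qquad(l\le2).
\]
These bounds are square integrable. For $r\ge R$ only the term $k=0$ is
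present.
\end{proof}

It remains to account for the value of $f$ at the vertices. If
$x_j\in\overline\Gamma_D$, put $\bg_j=f(x_j,t)$ and take
$(v_j^*,\pi_j^*)\in Y_{\bg_j}$ to be a fixed linear function of $\bg_j$. At
the other vertices put $\bg_j=0$ and $(v_j^*,\pi_j^*)=0$. Let $\chi_j^*$ be
a smooth radial cut-off centered at $x_j$, equal to $1$ for $r\le2R$ and to
$0$ for $r\ge3R$. In case (a) we take
\begin{equation}\label{mb-a}
m(v)=M:\nabla v+\sum_jm_j(v),\qquad
b=b_0(f')+\sum_j\big(\chi_j^*\pi_j^*-m(\chi_j^*v_j^*)\big),
\end{equation}
where $f'=f-\sum_j\chi_j^*\bg_j$.

\begin{proof}[Proof of Theorem \ref{thm-q} in case {\rm(a)}]
\emph{Regularity of the force.}
By \eqref{reg}, $G=f-\partial_tu-\kappa B(u)\in W^{4,\infty}(L^2)$. Apply
Lemma \ref{lem-kon} with $l=0$ to $\partial_t^ku$, $k\le4$. Both parts of
the decomposition belong to $W^{1,s}$ for some $s>2$. Thus
$u\in W^{4,\infty}(W^{1,s})$ also when $\kappa=0$. By the Morrey and
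H\"older inequalities, every $F\in W^{1,s}$ satisfies
$F-F(x_j)\in\mathcal K^1_{1+\epsilon}$ for $0<\epsilon<1-2/s$. This applies
to $F=f-\partial_tu$, and $F(x_j)=\bg_j$ if $x_j\in\overline\Gamma_D$.

If $\kappa=1$, take $\beta$ slightly larger than $1/2$ in the same
application of the lemma. The part in $Y_0$ is then zero, so
$u\in W^{4,\infty}(\mathcal K^2_{\beta+1})$. For
$v\in\mathcal K^2_{\beta+1}$ of unit norm, scaling and Sobolev's inequality
give
\[
\|v\|_{L^\infty(D_k)}+\|\nabla v\|_{L^2(D_k)}+2^{-k/2}\|\nabla v\|_{L^4(D_k)}
+2^{-k}\|\nabla^2v\|_{L^2(D_k)}\le C2^{-k\beta}.
\]
Hence $(v,w)\mapsto(v\cdot\nabla)w$ is bounded from
$\mathcal K^2_{\beta+1}\times\mathcal K^2_{\beta+1}$ to
$\mathcal K^1_{1+\epsilon}$ for $\epsilon<2\beta-1$.

For both values of $\kappa$, Lemma \ref{lem-kon} therefore applies to
$(u,p)$ and its first three time derivatives with $l=1$ and
$\beta=2+\epsilon$, if $\epsilon>0$ is small. At a vertex on
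$\overline\Gamma_D$, the constant force in the lemma is $\bg_j$, or its
corresponding time derivative.

\emph{Regularity of $q$.}
Put $u'=u-\sum_j\chi_j^*v_j^*$ and $p'=p-\sum_j\chi_j^*\pi_j^*$. Then
\[
q=p'-m(u')-b_0(f').
\]
Since $f'$ vanishes at the vertices on $\overline\Gamma_D$, the smooth
functions $d_if'\cdot\bn_i$ of the adjacent walls vanish there to second
order. Hence $b_0(f')\in W^{2,\infty}$. Away from the vertices,
$q\in H^2$ by Lemmas \ref{lem-kon} and \ref{lem-corner}(ii). For $r<2R$ we
have $(u',p')=(v,\pi)+(u_R,p_R)$ with $(v,\pi)\in Y$ and
$(u_R,p_R)\in\mathcal K^3_{3+\epsilon}\times\mathcal K^2_{2+\epsilon}$.
Thus, for $r<R$,
\[
q+b_0(f')=\big[Z(v,\pi)-m_j(v)\big]+\big[p_R-M:\nabla u_R\big]-m_j(u_R).
\]
The first term is constant by Lemma \ref{lem-corner}(iii). The second
belongs to $\mathcal K^2_{2+\epsilon}\subset H^2$. The third belongs to
$H^2$ by Lemma \ref{lem-corner}(iv). The same bounds hold for the time
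derivatives, so $q\in W^{3,\infty}(H^2)$.

\emph{Boundary conditions.}
We have $\partial_\bn\chi_j^*=0$ on $\partial\Omega$ and $v_j^*=0$ on the
adjacent walls. By Lemma \ref{lem-bc}, the function
$\chi_j^*\pi_j^*-M:\nabla(\chi_j^*v_j^*)$ therefore vanishes on $\Gamma_N$
and has normal derivative $\chi_j^*\bg_j\cdot\bn$ on $\Gamma_D$. So
$p'-M:\nabla u'$ vanishes on $\Gamma_N$ and has normal derivative
$f'\cdot\bn$ on $\Gamma_D$, as does $b_0(f')$. Together with Lemma
\ref{lem-corner}(ii), this gives $q=0$ on $\Gamma_N$ and $\partial_\bn q=0$
on $\Gamma_D$. Hence
$(\nabla\partial_t^kq,\nabla\zeta)=-(\Delta\partial_t^kq,\zeta)$ for
$\zeta\in Q$, which proves \eqref{keyq}.
\end{proof}

\section{Second-order projection method for the modified pressure}
\label{sec-scheme}

Choose $C_m$ with $\|m(v)\|^2\le C_ma_0(v,v)$ on $V$. For \eqref{mb-b} one
can take $C_m=(1+\vartheta)\nu$, because $M$ is symmetric and its Frobenius
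norm is at most $(1+\vartheta)\nu$. Define
\begin{equation}\label{defa}
a(w,v)=a_0(w,v)-(m(w),\dv v)-(\dv w,m(v))+(\nu+2C_m)(\dv w,\dv v).
\end{equation}
Young's inequality gives
\begin{equation}\label{coer}
a(v,v)\ge\tfrac12a_0(v,v)+\nu\|\dv v\|^2 .
\end{equation}
Since $\dv u=0$, the exact solution satisfies
\begin{equation}\label{weak}
(\partial_tu+\kappa B(u),v)+a(u,v)-(q,\dv v)=(f,v)+(b,\dv v)
\qquad\forall v\in V .
\end{equation}

Put $\alpha=2\tau/3$. For a function of time we write $y^n=y(t_n)$ and
$\delta y(t)=y(t)-y(t-\tau)$. For sequences,
$\delta y^n=y^n-y^{n-1}$ and
$D_\tau y^{n+1}=(3y^{n+1}-4y^n+y^{n-1})/(2\tau)$.

The method is the rotational BDF2 pressure-correction scheme applied to
\eqref{weak}. It starts from $\tu_h^1,\tu_h^2\in V_h$, $u_h^1,u_h^2\in H_h$
and $q_h^2\in\overline Q_h$. For $n\ge2$, find $\tu_h^{n+1}\in V_h$ and then
$\phi_h^{n+1}\in Q_h$ such that, for all $v\in V_h$ and $\zeta\in Q_h$,
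\begin{subequations}\label{scheme}
\begin{align}
&\Big(\frac{3\tu_h^{n+1}-4u_h^n+u_h^{n-1}}{2\tau},v\Big)
+a(\tu_h^{n+1},v)-(q_h^n,\dv v)\notag\\
&\qquad=(f^{n+1},v)+(b^{n+1},\dv v)
-\kappa\big(2B(\tu_h^n)-B(\tu_h^{n-1}),v\big),\label{s1}\\
&\alpha(\nabla\phi_h^{n+1},\nabla\zeta)=-(\dv\tu_h^{n+1},\zeta),\label{s2}
\end{align}
and set
\begin{equation}\label{s3}
u_h^{n+1}=\tu_h^{n+1}-\alpha\nabla\phi_h^{n+1}\in H_h,\qquad
q_h^{n+1}=q_h^n+\phi_h^{n+1}-\nu\Pi_h\dv\tu_h^{n+1}.
\end{equation}
\end{subequations}
The physical pressure is recovered by $p_h^n=q_h^n+m(\tu_h^n)+b^n$.

The starting values are measured against a Stokes--Ritz projection adapted
to the splitting. Define $\Psi(t)\in Q_h$ and $S(t)\in\overline Q_h$ by
\begin{equation}\label{defPsi}
(\Psi,\zeta)+\nu\alpha(\nabla\Psi,\nabla\zeta)=(q,\zeta)
\quad\forall\zeta\in Q_h,\qquad S=\Pi_hq-\Psi .
\end{equation}
For $t\ge\tau$ define $(U,\Theta)\in V_h\times\overline Q_h$ by
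\begin{equation}\label{ritz}
a(U-u,v)-(\Theta-q,\dv v)=0\quad\forall v\in V_h,\qquad
\nu\Pi_h\dv U=-\delta S .
\end{equation}
This problem is uniquely solvable by \eqref{infsup} and \eqref{coer}. Put
\[
\overline U=U-\alpha\nabla\delta\Psi,\qquad
\xi=\Theta-\Pi_hq+\delta S,\qquad\hat q^n=\Pi_hq^n+\xi(t_2).
\]
The starting error and the best approximation error in space are
\begin{align*}
\varepsilon_0&=\sum_{n=1,2}\big(\|U^n-\tu_h^n\|_\tau+\|\overline U^n-u_h^n\|\big)
+\tau^{1/2}\|\hat q^2-q_h^2\|,\\
\varepsilon_h&=\max_{k\le3}\,\operatorname*{ess\,sup}_{0<t<T}
\Big[\inf_{v\in V_h}\|\partial_t^ku-v\|_1
+\inf_{\zeta\in Q_h}\big(\|\partial_t^kq-\zeta\|
+\tau^{3/2}\|\nabla(\partial_t^kq-\zeta)\|\big)\Big].
\end{align*}

\begin{theorem}\label{thm-main}
Let Assumption A hold, put $E=\ell_\tau\tau^2+\varepsilon_h$, and fix
$C_0>0$. If $\kappa=1$, suppose that $\tau$ and $\Lambda E$ are smaller than
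a suitable positive constant independent of $\tau$ and $h$. If $\kappa=0$,
no such condition is needed.
\begin{itemize}
\item[(i)] If $\kappa=0$ and $f=0$, then for all starting values and all
$n\ge3$,
\[
\|u_h^n\|^2+2\tau\sum_{k=3}^na_0(\tu_h^k,\tu_h^k)
\le\|u_h^2\|^2+\|2u_h^2-u_h^1\|^2+\frac{2\tau}{\nu}\|q_h^2\|^2 .
\]
\item[(ii)] If $\varepsilon_0\le C_0E$, then
\[
\max_{3\le n\le N}\|u^n-\tu_h^n\|
+\Big(\tau\sum_{n=3}^N\|u^n-\tu_h^n\|_1^2\Big)^{1/2}\le CE .
\]
\item[(iii)] If $\varepsilon_0\le C_0\tau E$, then
\[
\max_{3\le n\le N}\big(\|u^n-\tu_h^n\|_1+\|p^n-p_h^n\|\big)\le CE .
\]
\end{itemize}
\end{theorem}

For the semidiscrete method $\varepsilon_h=0$, so $E=\tau^2$ in case (a),
and the condition on $\Lambda E$ holds for small $\tau$. For $P_2$--$P_1$
elements in case (a), the regularity $q\in W^{3,\infty}(H^2)$ bounds the
second infimum in $\varepsilon_h$ by $C(h^2+\tau^3)$.

\begin{remark}[Starting values]
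By Lemma \ref{lem-ritz} below, the hypothesis of (ii) holds if
$u_h^n=u^n$, $\tu_h^n$ is the $H^1$ projection of $u^n$ for $n=1,2$, and
$q_h^2=\Pi_hq(t_2)$. The hypothesis of (iii) holds if the scheme is started
from $U^n$, $\overline U^n$ and $\hat q^2$, which requires two stationary
Stokes solves. In computing these values, $u$ and $q$ may be replaced by
their quadratic Taylor polynomials at $t=0$. By the stability of
\eqref{defPsi} and \eqref{ritz}, this gives $\varepsilon_0\le C\tau^3$.
\end{remark}

\subsection{The energy inequality}
Let $n_0<n_1\le N$. Consider sequences $\te^n\in V_h$, $e^n\in H_h$ for
$n\ge n_0-1$, and $\psi^n\in Q_h$, $z^n\in\overline Q_h$ for $n\ge n_0$.
Suppose that, for $n_0\le n<n_1$ and all $v\in V_h$,
\begin{subequations}\label{sys}
\begin{gather}
\Big(\frac{3\te^{n+1}-4e^n+e^{n-1}}{2\tau},v\Big)+a(\te^{n+1},v)
-(\psi^n+z^n,\dv v)=L^{n+1}(v),\label{sys1}\\
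e^{n+1}=\te^{n+1}-\alpha\nabla\delta\psi^{n+1},\qquad
\delta z^{n+1}=-\nu\Pi_h\dv\te^{n+1}.\label{sys2}
\end{gather}
\end{subequations}
The associated energy is
\[
\CE^n=\|e^n\|^2+\|2e^n-e^{n-1}\|^2+\frac{4\tau^2}{3}\|\nabla\psi^n\|^2
+\frac{2\tau}{\nu}\|z^n\|^2 .
\]

\begin{lemma}\label{lem-energy}
Solutions of \eqref{sys} satisfy
\begin{equation}\label{energy}
\CE^{n+1}-\CE^n+3\|\te^{n+1}-e^{n+1}\|^2+2\tau a_0(\te^{n+1},\te^{n+1})
\le4\tau L^{n+1}(\te^{n+1}).
\end{equation}
Suppose in addition that
$|L^{n+1}(v)|\le g_{n+1}\|v\|_1+C_1(\|\te^n\|_1+\|\te^{n-1}\|_1)\|v\|_{L^3}$
and that $C_1^4\tau$ is sufficiently small. Then
\begin{equation}\label{gronwall}
\CE^{n_1}+\|\te^{n_1}\|^2+\tau\sum_{n=n_0+1}^{n_1}\|\te^n\|_1^2
\le C\Big(\CE^{n_0}+\tau\|\te^{n_0}\|_1^2+\tau\|\te^{n_0-1}\|_1^2
+\tau\sum_{n=n_0+1}^{n_1}g_n^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Take $v=4\tau\te^{n+1}$ in \eqref{sys1}. Since
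$\te^{n+1}-e^{n+1}$ is orthogonal to $H_h$, the first term equals
\[
6\|\te^{n+1}-e^{n+1}\|^2
+\delta\big(\|e^{n+1}\|^2+\|2e^{n+1}-e^n\|^2\big)+\|\delta^2e^{n+1}\|^2 .
\]
By \eqref{sys2}, the pressure terms are
\begin{align*}
-4\tau(\psi^n,\dv\te^{n+1})&=4\tau\alpha(\nabla\psi^n,\nabla\delta\psi^{n+1})
=\frac{4\tau^2}{3}\,\delta\|\nabla\psi^{n+1}\|^2-3\|\te^{n+1}-e^{n+1}\|^2,\\
-4\tau(z^n,\dv\te^{n+1})&=\frac{4\tau}{\nu}(z^n,\delta z^{n+1})
=\frac{2\tau}{\nu}\,\delta\|z^{n+1}\|^2-2\tau\nu\|\Pi_h\dv\te^{n+1}\|^2 .
\end{align*}
Adding these identities and using \eqref{coer} gives \eqref{energy}.

Let $a_0(v,v)\ge c\|v\|_1^2$. Since
$\|v\|_{L^3}\le C\|v\|^{1/2}\|v\|_1^{1/2}$, Young's inequality bounds the
right-hand side of \eqref{energy} by
\[
\frac{c\tau}{2}\big(\|\te^{n+1}\|_1^2+\|\te^n\|_1^2+\|\te^{n-1}\|_1^2\big)
+C\tau g_{n+1}^2+CC_1^4\tau\|\te^{n+1}\|^2 .
\]
By orthogonality, $\|\te^{n+1}\|^2\le\CE^{n+1}+\|\te^{n+1}-e^{n+1}\|^2$.
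Summation and the discrete Gronwall inequality give \eqref{gronwall}.
\end{proof}

If $\kappa=0$ and $f=0$, then $b=0$, and the numerical solution itself
satisfies \eqref{sys} with $L^{n+1}=0$, $\psi^2=0$, $z^2=q_h^2$ and
$\delta\psi^n=\phi_h^n$. Summing \eqref{energy} proves Theorem
\ref{thm-main}(i).

\subsection{The Stokes--Ritz projection and the consistency error}
The estimate \eqref{keyq} enters the error analysis only through the next
lemma.

\begin{lemma}\label{lem-ritz}
We have $\overline U(t)\in H_h$ and, for $k\le2$ and almost every
$t\in(\tau,T)$,
\[
\|\partial_t^k(U-u)\|_1+\|\partial_t^k(\overline U-u)\|+\|\partial_t^k\xi\|\le CE .
\]
\end{lemma}

\begin{proof}
By \eqref{defPsi}, $(S,\zeta)=\nu\alpha(\nabla\Psi,\nabla\zeta)$ for
$\zeta\in Q_h$. Hence \eqref{ritz} gives
\[
(\overline U,\nabla\zeta)=-(\dv U,\zeta)-\alpha(\nabla\delta\Psi,\nabla\zeta)
=\nu^{-1}(\delta S,\zeta)-\nu^{-1}(\delta S,\zeta)=0 .
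\]
For any $\zeta\in Q_h$, the function $y=\Psi-\zeta$ satisfies
\[
\|y\|^2+\nu\alpha\|\nabla y\|^2
=(q-\zeta,y)+\nu\alpha(\nabla(q-\zeta),\nabla y)-\nu\alpha(\nabla q,\nabla y).
\]
By \eqref{keyq}, it follows that
$\|y\|\le C(\|q-\zeta\|+\tau^{1/2}\|\nabla(q-\zeta)\|+\ell_\tau\tau)$.
Moreover $S=\Pi_h(q-\zeta)-y$, and
$\nu\alpha\|\nabla\Psi\|^2=(S,\Psi)\le\|S\|\,\|q\|$. Problem \eqref{defPsi}
commutes with $\partial_t$, so the same holds for the time derivatives:
\begin{equation}\label{Sbound}
\tau\|\partial_t^kS\|\le CE,\qquad
\tau^2\|\nabla\partial_t^k\Psi\|\le C\tau E^{1/2}\le CE\qquad(k\le3).
\end{equation}
Therefore $\|\partial_t^k\delta S\|+\alpha\|\nabla\partial_t^k\delta\Psi\|\le CE$
for $k\le2$. The standard estimate for saddle point problems
\cite[Chapter 5]{BBF}, applied to the time derivatives of \eqref{ritz}, gives
\[
\|\partial_t^k(U-u)\|_1+\|\partial_t^k(\Theta-q)\|
\le C(\varepsilon_h+\|\partial_t^k\delta S\|)\le CE .
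\]
The bounds for $\overline U$ and $\xi$ follow from their definitions.
\end{proof}

The triple $(U^n,\overline U^n,\hat q^n)$ satisfies \eqref{s2}--\eqref{s3}
exactly, with $\delta\Psi^{n+1}$ in place of $\phi_h^{n+1}$. Furthermore,
\[
\frac{3U^{n+1}-4\overline U^n+\overline U^{n-1}}{2\tau}
=D_\tau\overline U^{n+1}+\nabla\delta\Psi^{n+1},\qquad
\Theta^{n+1}-\delta\Psi^{n+1}-\hat q^n=\xi^{n+1}-\xi(t_2).
\]
By \eqref{weak} and \eqref{ritz}, the triple therefore satisfies \eqref{s1}
with the following remainder added to the right-hand side:
\begin{align*}
\mathcal R^{n+1}(v)={}&(D_\tau\overline U^{n+1}-\partial_tu(t_{n+1}),v)
+(\xi^{n+1}-\xi(t_2),\dv v)\\
&+\kappa\big(2B(U^n)-B(U^{n-1})-B(u^{n+1}),v\big).
\end{align*}

\begin{lemma}\label{lem-cons}
Suppose that $\Lambda E\le1$ if $\kappa=1$. Then, for $v\in V_h$,
\[
|\mathcal R^{n}(v)|\le CE\|v\|_1\ \ (n\ge3),\qquad
|\delta\mathcal R^{n}(v)|\le C\tau E\|v\|_1\ \ (n\ge4),\qquad
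|\mathcal R^3(v)|\le CE\|v\|_\tau .
\]
\end{lemma}

\begin{proof}
By Taylor's formula and \eqref{reg}, the truncation errors
\[
D_\tau u^{n+1}-\partial_tu(t_{n+1}),\qquad
\kappa\big(2B(u^n)-B(u^{n-1})-B(u^{n+1})\big)
\]
are $O(\tau^2)$ in $L^2$, and their increments are $O(\tau^3)$. By Lemma
\ref{lem-ritz}, $D_\tau(\overline U-u)^{n+1}$ and $\xi^{n+1}-\xi(t_2)$ are
$O(E)$ in $L^2$, with increments $O(\tau E)$. In the first step we have the
better bound $\|\xi(t_3)-\xi(t_2)\|\le C\tau E$.

For $\kappa=1$ it remains to estimate, with $W=U-u$,
\[
B(U)-B(u)=(W\cdot\nabla)u+(u\cdot\nabla)W+B(W).
\]
Since $s>d$, the first two terms and their first time derivatives are $O(E)$
in $L^2$. The last term satisfies
\[
|(B(W),v)|+|(\partial_tB(W),v)|\le CE^2\|v\|_1\le CE^2\Lambda\|v\|_\tau
\le CE\|v\|_\tau .
\]
Since $\|v\|_\tau\le2\|v\|_1$, the three estimates follow.
\end{proof}

\subsection{Error equations and the energy estimate}
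Let $\te^n=U^n-\tu_h^n$ and $e^n=\overline U^n-u_h^n$. Define
$\psi^2=0$, $z^2=\hat q^2-q_h^2$ and, for $n\ge3$,
\[
\delta\psi^n=\delta\Psi^n-\phi_h^n,\qquad\delta z^n=-\nu\Pi_h\dv\te^n .
\]
Then $\hat q^n-q_h^n=\psi^n+z^n$, and \eqref{sys} holds for $n\ge2$ with
\[
L^{n+1}(v)=\mathcal R^{n+1}(v)-\kappa(2J^n-J^{n-1},v),\qquad
J^n=(\te^n\cdot\nabla)U^n+(\tu_h^n\cdot\nabla)\te^n .
\]

\begin{proof}[Proof of Theorem \ref{thm-main}{\rm(ii)}]
Suppose first that $\kappa=1$, and assume inductively that
\begin{equation}\label{induct}
\|\te^n\|_1\le1\qquad(1\le n<n_1).
\end{equation}
This holds for $n_1=3$ if $C_0\Lambda E\le1$. The norms $\|U^n\|_1$ are
bounded by Lemma \ref{lem-ritz}, so H\"older's inequality gives
$|(J^n,v)|\le C\|\te^n\|_1\|v\|_{L^3}$ for $n<n_1$. Apply Lemma
\ref{lem-energy} with $n_0=2$ and $g_n=CE$. For small $\tau$ we obtain
\begin{equation}\label{first}
\|\te^{n_1}\|^2+\tau\sum_{n=1}^{n_1}\|\te^n\|_1^2
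\le C(\varepsilon_0^2+E^2)\le CE^2,
\end{equation}
with $C$ independent of $n_1$. Thus
$\|\te^{n_1}\|_1\le\Lambda\|\te^{n_1}\|_\tau\le C\Lambda E\le1$ if
$\Lambda E$ is small, and the induction is complete.

If $\kappa=0$, Lemma \ref{lem-energy} applies with $C_1=0$ and gives
\eqref{first} directly. In both cases Lemma \ref{lem-ritz} and the triangle
inequality finish the proof.
\end{proof}

\subsection{Estimates for the increments and the pressure}

\begin{proof}[Proof of Theorem \ref{thm-main}{\rm(iii)}]
Since $\tau\le1$, the estimate \eqref{first} is available, as is
\eqref{induct} when $\kappa=1$.

\emph{The first step.}
The hypothesis gives $\CE^2\le C\tau^2E^2$ for the energy at level $2$, and
$\|\te^1\|_1+\|\te^2\|_1\le C\tau^{1/2}E$. By the last estimate of Lemma
\ref{lem-cons}, $|L^3(v)|\le CE\|v\|_\tau$. Hence \eqref{energy} with $n=2$
yields
\[
\CE^3+\|\te^3\|_\tau^2\le C\tau^2E^2+C\tau E\|\te^3\|_\tau,
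\]
and therefore
\begin{equation}\label{start}
\CE^3+\|\te^3\|_\tau^2\le C\tau^2E^2 .
\end{equation}

\emph{The increments.}
The sequences $(\delta\te^n,\delta e^n,\delta\psi^n,\delta z^n)$ satisfy
\eqref{sys} for $n\ge3$, with right-hand side $\delta L^{n+1}$. We have
\[
\delta J^n=(\delta\te^n\cdot\nabla)U^n+(\te^{n-1}\cdot\nabla)\delta U^n
+\big((\delta U^n-\delta\te^n)\cdot\nabla\big)\te^{n-1}
+(\tu_h^n\cdot\nabla)\delta\te^n .
\]
For $\kappa=1$, the bounds $\|\delta U^n\|_1\le C\tau$ and \eqref{induct}
give
\[
|(\delta J^n,v)|\le C\big(\|\delta\te^n\|_1+\tau\|\te^{n-1}\|_1\big)\|v\|_{L^3}.
\]
Thus Lemma \ref{lem-energy} applies to the increments with $n_0=3$,
$C_1=C\kappa$ and
$g_{n+1}=C\tau(E+\|\te^{n-1}\|_1+\|\te^{n-2}\|_1)$. By \eqref{first},
$\tau\sum_ng_n^2\le C\tau^2E^2$. The initial terms in \eqref{gronwall} have
the same bound, by \eqref{start} and the hypothesis. Consequently,
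\begin{equation}\label{incr}
\max_{2\le n\le N}\|\delta e^n\|^2+\tau\sum_{n=2}^N\|\delta\te^n\|_1^2
\le C\tau^2E^2 .
\end{equation}
It follows that $\|D_\tau e^n\|\le CE$ for $n\ge3$, and
\[
\|\te^n\|_1\le\|\te^1\|_1
+N^{1/2}\Big(\sum_{k=2}^N\|\delta\te^k\|_1^2\Big)^{1/2}\le CE .
\]
With Lemma \ref{lem-ritz}, this proves the estimate for the velocity.

\emph{The pressure.}
By \eqref{sys2}, equation \eqref{sys1} can be written as
\[
(\psi^{n+1}+z^n,\dv v)=(D_\tau e^{n+1},v)+a(\te^{n+1},v)-L^{n+1}(v).
\]
The right-hand side is bounded by $CE\|v\|_1$, so \eqref{infsup} gives
$\|\psi^{n+1}+z^n\|\le CE$. Also
$\|\delta z^{n+1}\|\le C\|\te^{n+1}\|_1\le CE$. Hence
$\|\hat q^n-q_h^n\|\le CE$ for $n\ge3$. Finally,
\[
p^n-p_h^n=(q^n-\Pi_hq^n)-\xi(t_2)+(\hat q^n-q_h^n)+m(u^n-\tu_h^n),
\]
and each of the four terms is $O(E)$ in $L^2$.
\end{proof}

\begin{remark}[Truncation of the corner correction]
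In the form $a$ and in the recovery of $p_h^n$, the sum \eqref{defmj} may be
restricted to $k\le k_*$, with $b$ left unchanged. The bound in Lemma
\ref{lem-corner}(i) is uniform in $k_*$. Since
$u\in W^{3,\infty}(W^{1,s})$ with $s>2$, we have $N_k\le C2^{2k/s}$ in
\eqref{scale} for $u$ and its time derivatives. The truncation therefore
changes $q$ by $O(2^{-k_*(1-2/s)})$ in $W^{3,\infty}(L^2)$. If this is
$O(\tau^2)$, then \eqref{Sbound} and Lemma \ref{lem-ritz} remain valid with
the same $E$, because $q\mapsto S$ is a contraction in $L^2$. So Theorem
\ref{thm-main} remains valid with $k_*=O(1+|\ln\tau|)$. The matrix of
\eqref{s1} is then a sparse matrix plus a matrix of rank $O(1+|\ln\tau|)$,
and it is the same at every step.
\end{remark}

\appendix
\section{An order barrier for the classical method}\label{app}

The following result shows that the classical pressure update cannot attain
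the accuracy of Theorem \ref{thm-main}(iii), whatever velocity step and
starting values are used.

\begin{proposition}
Let $x_0$ be a point of an open face. Suppose that $p$ is $C^1$ up to the
boundary near $\{x_0\}\times[0,T]$ and that $p(x_0,\cdot)$ is not constant.
Fix $\gamma\ge0$. Let $\tu^n\in V$, $\phi^n\in Q$ and $P^n\in L^2$ satisfy,
for $3\le n\le N$,
\[
\alpha(\nabla\phi^n,\nabla\zeta)=-(\dv\tu^n,\zeta)\quad\forall\zeta\in Q,
\qquad P^n=P^{n-1}+\phi^n-\gamma\dv\tu^n .
\]
Then there is $c>0$ such that, for all small $\tau$,
\[
X:=\max_{3\le n\le N}\big(\|u(t_n)-\tu^n\|_1+\tau\|p(t_n)-P^n\|\big)
\ge c\,\tau^{5/4}.
\]
\end{proposition}

\begin{proof}
Choose $0<t'<t''<T$ with $p(x_0,t')\ne p(x_0,t'')$, and let $t_{n'}$,
$t_{n''}$ be the nearest time levels. Put $\pi=p(t_{n''})-p(t_{n'})$. For
small $\tau$, the function $\pi$ has one sign and is bounded away from zero
in a fixed small neighborhood of $x_0$. Let $\theta\ge0$ be a smooth cut-off
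supported in this neighborhood, with $\theta(x_0)=1$. Let
$\chi\in C_c^\infty(\R)$ equal $1$ near $0$, and put
$w=\theta\,d_i\,\chi(d_i/\sqrt\tau)$, where $x_0\in F_i$. Then $w\in Q$,
$\partial_\bn w=\theta$ on $\partial\Omega$, and
\[
\|w\|\le C\tau^{3/4},\qquad\|\nabla w\|_{L^1}\le C\tau^{1/2},\qquad
\|\Delta w\|\le C\tau^{-1/4}.
\]
For small $\tau$, Green's formula gives
\[
|(\pi,\Delta w)|=\Big|\int_{\Gamma_N}\pi\theta-(\nabla\pi,\nabla w)\Big|\ge c>0 .
\]
On the other hand,
$(\phi^n,\Delta w)=-(\nabla\phi^n,\nabla w)=\alpha^{-1}(\dv\tu^n,w)$, and
$\|\dv\tu^n\|\le CX$. Summing the pressure updates from $n'+1$ to $n''$, we
obtain
\[
|(\pi,\Delta w)|\le\frac{2X}{\tau}\|\Delta w\|
+\frac{CX}{\tau}\big(\alpha^{-1}\|w\|+\gamma\|\Delta w\|\big)
\le CX\tau^{-5/4}.\qedhere
\]
\end{proof}

\end{document}
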